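\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}
\title{Universal star products from the flat formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammar, Chloup and Gutt showed that there are star products given by universal
polynomials in a Poisson tensor, the curvature of a torsionfree connection and
their covariant derivatives, and that these are unique at order $3$ up to
equivalence. We derive both statements from one homotopy formula in universal
Poisson cohomology. Existence follows from the associativity of Kontsevich's
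formula on $\R^d$, without the formality morphism or a Fedosov resolution.
Uniqueness reduces to a computation by hand with four terms.
\end{abstract}

\section{Introduction}

Consider a Poisson manifold $(M,\La)$ with bracket $\{f,g\}=\La(df,dg)$ and
Hamiltonian vector fields $X_f=\{f,\cdot\}$. Functions may be real or complex,
and $m$ is their pointwise product. Let $\nabla$ be a torsionfree connection on
$M$, with curvature $R$.

\begin{defi}\cite{BFFLS}
A {\bf star product} is an associative product $*=m+\sum_{k\ge1}\nu^kC_k$ on
$C^\infty(M)[[\nu]]$, where the $C_k$ are bidifferential operators vanishing on
constants and $C_1(f,g)-C_1(g,f)=2\{f,g\}$.
\end{defi}

By a {\bf monomial} we mean a complete contraction of a product of tensors
$\nabla^a\La$ (the $\La$-factors), tensors $\nabla^aR$ (the $R$-factors), and one
symmetrised covariant derivative of positive order of each argument
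$f_1,\dots,f_p$. We draw each contraction as an {\bf arrow} from the factor with
the upper index to the factor with the lower index. A {\bf loop} is an arrow from
a factor to itself.

\begin{defi}\cite{ACG}
A {\bf universal operator of degree $k$} is a finite linear combination of
monomials without loops, each with $k$ $\La$-factors. The coefficients are
constants, independent of $M$ and of its dimension. Two combinations are
identified if they agree for all $(M,\La,\nabla)$.

A series $m+\sum\nu^kC_k$, with $C_k$ universal of degree $k$, is a {\bf universal
star product} if it is a star product for all $(M,\La,\nabla)$. Two of them are
{\bf universally equivalent} if $f*'g=T^{-1}(Tf*Tg)$ for some
$T=\exp\sum_{k\ge2}\nu^kE_k$, with $E_k$ universal of degree $k$.
\end{defi}

Thus ``universal'' always includes the no-loop condition of \cite{ACG}. We call a
series as above a {\bf flat star product} if it has no $R$-factors and is a star
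product for every Poisson structure on an open subset of $\R^d$ with the standard
connection, for every $d$.

\begin{theorem}[Kontsevich]\label{thm:K}
There is a flat star product.
\end{theorem}

This is the formula of \cite[\S2]{K}; see \cite[\S3]{CFT} for its normalisation
and its vanishing on constants. We take it as known, as the earlier proofs do. Our
aim is to prove the following theorem, due to Ammar, Chloup and Gutt \cite{ACG}
apart from the second sentence of (a).

\begin{theorem}\label{thm:main}
{\rm(a)} Universal star products exist. Indeed, every flat star product can be
made universal by adding monomials which contain the curvature.

{\rm(b)} Every universal star product is universally equivalent to one which is
given modulo $\nu^4$ by formula \eqref{eq:star3} below.
\end{theorem}

In \cite{ACG}, existence is obtained by following the globalisation of Cattaneo,
Felder and Tomassini \cite{CFT,CFT2}, or that of Dolgushev \cite{D}, and observing
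that each step is universal. Both constructions need more than Theorem
\ref{thm:K}: they use further identities from the formality theorem, and the
vanishing of the higher components of the formality morphism on linear vector
fields. Both then work in a resolution built on the jet bundle. Uniqueness is a
separate argument in \cite{ACG}. It treats a cochain with $49$ unknown coefficients
by evaluating the cocycle condition on examples in dimensions $4$ and $7$.

Here both parts come from Proposition \ref{prop:main}: \emph{a universal Poisson
$2$- or $3$-cocycle which vanishes for flat connections is the coboundary of a
cochain with the same property.} For $3$-cocycles, this removes the obstructions
to existence. For $2$-cocycles, it removes all the curvature terms from the
uniqueness problem. It is proved by writing the cocycle condition on a larger
Poisson manifold.

Several ingredients are borrowed. The auxiliary parameter in Lemma
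\ref{lem:homotopy} imitates the usual proof of the Poincar\'e lemma. The use of
normal coordinates, and an index count ending with the Bianchi identity, follow
Gilkey's characterisation of the Pontryagin forms \cite{Gi,ABP}. The induction on
the order is classical \cite{Ge,NV}. The reduction of uniqueness to universal
Poisson cohomology is that of \cite{ACG}, and we reprove what we need of it.
Besides Kontsevich's formula, the only result quoted is the
Hochschild--Kostant--Rosenberg theorem for constant coefficients.

Section \ref{sec:three} presents the formula at order $3$, and section
\ref{sec:coh} computes the cohomology. Part (b) is proved in section
\ref{sec:equiv}, and part (a) in section \ref{sec:exist}.

\section{The formula at order 3}\label{sec:three}

For a bilinear map $\mu$ and a $p$-linear map $C$ on functions, put
\begin{align*}
\p_\mu C(f_0,\dots,f_p)={}&\mu(f_0,C(f_1,\dots,f_p))
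+\sum_{i=1}^p(-1)^iC(\dots,\mu(f_{i-1},f_i),\dots)\\
&+(-1)^{p+1}\mu(C(f_0,\dots,f_{p-1}),f_p).
\end{align*}
The Hochschild differential is $\p=\p_m$. The Chevalley differential of a
skewsymmetric $c$ is
\[
\delta c(f_0,\dots,f_p)=\sum_i(-1)^i\{f_i,c(\dots\hat f_i\dots)\}
+\sum_{i<j}(-1)^{i+j}c(\{f_i,f_j\},\dots\hat f_i\dots\hat f_j\dots).
\]
A $p$-vector is a skewsymmetric operator which is a derivation in each argument.
On $p$-vectors, $\p$ vanishes and $\delta$ is the differential of Poisson
cohomology. Let $\Alt$ be the projection onto skewsymmetric operators.
Skewsymmetrising the definition of $\p_\mu$ gives
\begin{equation}\label{eq:alt}
\Alt\p C=0,\qquad \Alt\p_\La C=\tfrac{2}{p+1}\,\delta\Alt C .
\end{equation}

Write $f_k=\nabla_kf$ and $f_{kl}=\nabla^2_{kl}f$. Let $S_f=\Lie_{X_f}\nabla$, so
that $(S_f)^j_{kl}=\nabla^2_{kl}X_f^j+R^j_{ikl}X_f^i$. The formula in Theorem
\ref{thm:main} is
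\begin{equation}\label{eq:star3}
fg+\nu\{f,g\}+\nu^2\tilde C_2(f,g)+\nu^3\tilde C_3(f,g),
\end{equation}
with the universal operators
\begin{align*}
\tilde C_2(f,g)&=-\tfrac16\bigl(\nabla_kX_f^j\,\nabla_jX_g^k
+\La^{ls}f_{lk}\nabla_sX_g^k+\La^{ls}g_{lk}\nabla_sX_f^k\bigr)\\
&=\tfrac12\La^{kr}\La^{ls}f_{kl}g_{rs}
+\tfrac13\La^{kr}\nabla_r\La^{ls}(f_{kl}g_s+f_sg_{kl})
-\tfrac16\nabla_l\La^{kr}\nabla_k\La^{ls}f_rg_s,\\
\tilde C_3(f,g)&=-\tfrac16\langle S_f,S_g\rangle,
\qquad \langle S,S'\rangle=\La^{ls}S^j_{kl}S'^{\,k}_{js}.
\end{align*}
The operator $\tilde C_2$ is symmetric. The operator $\tilde C_3$, which goes back
to \cite{FLS}, is skewsymmetric.

\begin{lemma}\label{lem:three}
For all functions $f,g,h$:
\begin{enumerate}
\item[\rm(i)] $\p\tilde C_2(f,g,h)=\{\{f,g\},h\}-\{f,\{g,h\}\}$;
\item[\rm(ii)] $\p\bigl(\tilde C_3(h,\cdot)\bigr)=\Lie_{X_h}\tilde C_2$;
\item[\rm(iii)] $\delta\tilde C_3=0$.
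\end{enumerate}
\end{lemma}

\begin{proof}
(i) The differential $\p$ does not differentiate coefficients, so we may compute
at the origin of normal coordinates. There $\tilde C_2$ is the second order term
of the flat formula \cite[\S1.4.2]{K} plus a biderivation, and (i) is the
associativity of that formula at order $2$.

(ii) Since $X_h$ preserves $\La$, the right side is the first variation of
$\tilde C_2$ when $\nabla$ moves in the direction $S=S_h$. The variation of
$\nabla_kX^j$ is $S^j_{kl}X^l$, and that of $f_{kl}$ is $-S^j_{kl}f_j$. The first
expression for $\tilde C_2$ therefore gives
\[
(\Lie_{X_h}\tilde C_2)(f,g)=\tfrac16\La^{ls}S^j_{kl}
\bigl[f_s\nabla_jX_g^k+f_j\nabla_sX_g^k+f_{js}X_g^k+(f\leftrightarrow g)\bigr].
\]
As $X_{fg}=fX_g+gX_f$, the bracket equals $(S_{fg}-fS_g-gS_f)^k_{js}$.

(iii) The pairing is skewsymmetric and invariant under Hamiltonian vector fields,
and $S_{\{f,g\}}=\Lie_{X_f}S_g-\Lie_{X_g}S_f$. Hence $-6\,\delta\tilde C_3(f,g,h)$
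is the cyclic sum of
$\langle S_g,\Lie_{X_f}S_h\rangle+\langle\Lie_{X_g}S_f,S_h\rangle$, which is zero.
\end{proof}

\begin{rem}
The arXiv text of \cite{ACG} has $+\frac16$ in the last term of the expanded
$\tilde C_2$. This sign must be changed. Associativity at order $3$ forces (ii)
(see section \ref{sec:equiv}), so both signs could be right only if that term were
invariant under all $X_h$. For $\La=x\,\p_x\wedge\p_y$ on the flat plane it is a
nonzero multiple of $\p_y\otimes\p_y$, which $X_{y^2}$ does not preserve.
\end{rem}

\section{Universal Poisson cohomology -- Reduction to the flat case}\label{sec:coh}

Let $F^r$ be the space of universal operators which can be written with at least
$r$ $R$-factors in every monomial. A monomial with $k$ $\La$-factors, $r$
$R$-factors and $p$ arguments has $2k+r$ upper indices and at least $3r+p$ lower
ones. Hence
\begin{equation}\label{eq:count}
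2k\ge 2r+p ,
\end{equation}
and the filtration is finite in each degree.

Given Christoffel symbols $\Gamma$ on an open subset of $\R^d$, put
$\rho(\Gamma)^i_{jkl}=\p_j\Gamma^i_{kl}-\p_k\Gamma^i_{jl}$. For a combination $C$
of monomials, let $\bar C(\La,\Gamma)$ be the result of replacing $R$ by
$\rho(\Gamma)$ and covariant derivatives by partial ones. For $C\in F^r$, let
$\sigma_r(C)$ be the result of this replacement in the monomials with exactly $r$
$R$-factors, the others being dropped. It is the coefficient of $\epsilon^r$ in the
value of $C$ for the connection $\epsilon\Gamma$. In particular it depends only on
the operator $C$.

\begin{lemma}\label{lem:normal}
{\rm(i)} Inserting an element of $F^r$ into an element of $F^{r'}$ gives an element
of $F^{r+r'}$, and the degrees add. The differentials $\p$ and $\delta$ preserve
$F^r$, and $\sigma_r\delta=\delta\sigma_r$.

{\rm(ii)} If $C\in F^r$ and $\sigma_r(C)=0$ for all Poisson structures and all
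$\Gamma$, then $C\in F^{r+1}$. In particular, $F^1$ consists of the universal
operators which vanish for flat connections.
\end{lemma}

\begin{proof}
Below, ``expression'' means a universal combination of partial contractions
without loops. Substituting expressions for the factors of an expression creates
no loop.

In any chart and for any tensor field $T$, induction on $a$ shows that
$\nabla^aT-\p^aT$ is an expression whose terms contain one $\p^bT$ and at least one
$\p^c\Gamma$, with $b,c<a$. Since $R=\rho(\Gamma)+\Gamma\Gamma$, it follows that
$\nabla^aR-\p^a\rho(\Gamma)$ is an expression at least quadratic in the
$\p^c\Gamma$ with $c\le a$.

In normal coordinates $\Gamma^i_{jk}(x)x^jx^k=0$. So at the origin $\Gamma$
vanishes, and so does the symmetrisation of $\p^{a+1}\Gamma$ in all its lower
indices. Exchanging two adjacent lower indices changes $\p^{a+1}\Gamma$ by zero or
by a component of $\p^a\rho(\Gamma)$. Thus $\p^{a+1}\Gamma(0)$ is a combination of
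index permutations of $\p^a\rho(\Gamma)(0)$. By induction on $a$, it is an
expression in $R$-factors. At the origin we obtain
\begin{equation}\label{eq:normal}
\p^aT=\nabla^aT+\cdots,\qquad \p^a\rho(\Gamma)=\nabla^aR+\cdots .
\end{equation}
The omitted terms are expressions. In the first formula they contain one
$\nabla^bT$, $b<a$, and at least one $R$-factor. In the second they contain at
least two $R$-factors.

For a function, $\p^af(0)$ is the symmetrisation of $\nabla^af$, because lines
through the origin are geodesics. By \eqref{eq:normal} for $T=df$, unsymmetrised
derivatives of the arguments can therefore be replaced by symmetrised ones, at the
cost of terms with more $R$-factors. Now (i) follows from the Leibniz rule and the
fact that $\delta$ does not involve the connection.

For (ii), take any $(M,\La,\nabla)$ and evaluate $\sigma_r(C)=0$ at the origin of
normal coordinates, with $\Gamma$ the Christoffel symbols of $\nabla$. By
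\eqref{eq:normal}, this expresses $C$ by monomials with more than $r$ $R$-factors.
\end{proof}

Call {\bf graph} the skewsymmetrisation of a monomial without loops in which each
argument receives exactly one arrow. An operator determines the tensors which
multiply the symmetrised derivatives of its arguments. Hence a universal
$p$-vector in $F^r$ is a combination of graphs with at least $r$ $R$-factors.

For a graph $G$, let $\ell(G)$ be the number of arrows from a $\La$-factor to an
$R$-factor. Such an arrow is {\bf Hamiltonian} if its source is an undifferentiated
$\La$ whose other arrow ends at an argument $f$. It then inserts $\pm X_f$ into the
$R$-factor. Let $q(G)$ be the number of Hamiltonian arrows. Define a linear map on
formal combinations of graphs by
\[
NG=\bigl(\ell(G)-q(G)\bigr)\,G .
\]

\begin{lemma}\label{lem:homotopy}
Let $c=\sum\lambda_GG$ be a combination of graphs with $p$ arguments, $k$
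$\La$-factors and $r$ $R$-factors. Suppose that $\delta\bar c=0$ for all
$(\La,\Gamma)$ in all dimensions. Then $\overline{Nc}=\delta\bar b$, where $b$ is a
combination of graphs with $p-1$ arguments, $k-1$ $\La$-factors and $r$
$R$-factors.
\end{lemma}

\begin{proof}
We let $\La$ and $\Gamma$ depend on separate variables, arranged so that each
arrow from a $\La$-factor to an $R$-factor acquires a weight $s$. We also make
differentiation in $s$ part of a Hamiltonian vector field.

Given $(\La,\Gamma)$ on $U\subset\R^d$, take coordinates $(x,y,z,s,t)$ on
$U\times\R^d\times U\times\R\times\R$, and set
\begin{gather*}
e_i=\p_{x^i}+\p_{y^i}+s\,\p_{z^i},\qquad
e_0=\p_s+y^i\p_{z^i},\qquad
v_i=\p_{x^i}+\p_{z^i},\\
\hat\La=\La^{ij}(x)\,e_i\otimes e_j+\p_t\wedge e_0,\qquad
\hat\Gamma=\Gamma^i_{jk}(z)\,v_i\otimes dz^j\otimes dz^k .
\end{gather*}
Here $\p_t\wedge e_0=\p_t\otimes e_0-e_0\otimes\p_t$. In the chart
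$(x,\,y-x,\,z-sy,\,s,\,t)$, the fields $e_i$ and $e_0$ are the coordinate fields of
$x^i$ and $s$, so $\hat\La$ is Poisson. We compute
$\hat c=\bar c(\hat\La,\hat\Gamma)$ in the original chart, where
$\rho(\hat\Gamma)=\rho(\Gamma)^i_{jkl}(z)\,v_i\otimes dz^j\otimes dz^k\otimes dz^l$.

Let $f_1,\dots,f_p$ be functions of $x$, and put $B=\hat c(t,\cdot,\dots,\cdot)$.
The Hamiltonian vector fields of $t$ and $f_i$ are $e_0$ and $X_{f_i}^je_j$, and
$\{t,f_i\}=0$. So the hypothesis $\delta\hat c(t,f_1,\dots,f_p)=0$ reads
\begin{equation}\label{eq:key}
\begin{split}
e_0\,\hat c(f_1,\dots,f_p)={}&\sum_i(-1)^{i-1}X_{f_i}^je_j\,B(\dots\hat f_i\dots)\\
&+\sum_{i<j}(-1)^{i+j}B(\{f_i,f_j\},\dots\hat f_i\dots\hat f_j\dots).
\end{split}
\end{equation}
We evaluate both sides on $\Delta=\{y=0,\ z=x,\ s=1\}$.

Think of each arrow as carrying a vector to its target. On a function of $x$, and
on a factor $\La^{ij}(x)e_i\otimes e_j$, both $e_l$ and $v_l$ act as $\p_{x^l}$. An
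$R$-factor sees only $z$-components, so there $e_l$ acts as $s\,\p_{z^l}$ and $v_l$
as $\p_{z^l}$. The vector $\p_t$ gives zero on every target except the argument
$t$, and it is the only vector which does not give zero on $t$.

\emph{The left side.} No factor can contribute $\p_t\wedge e_0$. Thus $G$
contributes $s^{\ell(G)}\bar G$ to $\hat c(f_1,\dots,f_p)$, with the $R$-factors
evaluated at $z$ and everything else at $x$. On $\Delta$ we have $e_0=\p_s$, so the
left side is $\sum\lambda_G\,\ell(G)\,\bar G$.

\emph{The right side.} In a nonzero term of $B$, exactly one $\La$-factor
contributes $\p_t\wedge e_0$, namely the source $V$ of the arrow into $t$. The other
arrow of $V$ carries $\p_s+y^j\p_{z^j}$, differentiated along the arrows which
enter $V$. Only three cases give a nonzero result.
\begin{enumerate}
\item No arrow enters $V$, and $\p_s$ acts on another $\La$-factor $W$. Since
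$\p_se_l=\p_{z^l}$, the effect at $s=1$ is to delete $V$ and to multiply by the
number of arrows from $W$ to $R$-factors.
\item One arrow enters $V$, and $V$ points to an $R$-factor. Since $e_l$ acts on
$y^j$ as $\p_{y^l}$ while $v_ly^j=0$, the entering arrow comes from a $\La$-factor.
The effect is to delete $V$ and to prolong that arrow to the $R$-factor.
\item No arrow enters $V$, and $V$ points to an $R$-factor. This is a Hamiltonian
arrow, and it inserts $y^j\p_{z^j}$.
\end{enumerate}
Hence $B=B_0+y^jB_j$, where $B_0$ comes from cases 1 and 2, the $B_j$ come from
case 3, and all are independent of $y$ and $t$. Neither of the first two cases
creates a loop. So $B_0|_\Delta=\bar b$, with $b$ as in the statement. On $\Delta$,
\[
e_jB=(\p_{x^j}+\p_{z^j})B_0+B_j .
\]
The terms of \eqref{eq:key} containing $B_0$ therefore add up to $\delta\bar b$.

There remains $\sum_i(-1)^{i-1}X^j_{f_i}B_j(\dots\hat f_i\dots)$. Contraction with
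$X_{f_i}$ restores the factor $V$, with $f_i$ in the place of $t$, and the sign moves
$f_i$ from the first position to the $i$-th. So the $i$-th summand is the part of
$\bar c(f_1,\dots,f_p)$ in which $f_i$ is attached to a Hamiltonian arrow. The sum
over $i$ is $\sum\lambda_G\,q(G)\,\bar G$. Thus \eqref{eq:key} on $\Delta$ says that
$\overline{Nc}=\delta\bar b$.
\end{proof}

\begin{prop}\label{prop:main}
Let $p=2$ or $3$, and let $c\in F^1$ be a universal $p$-vector of degree $k$ with
$\delta c=0$. Then $c=\delta b$ for a universal $(p-1)$-vector $b\in F^1$ of degree
$k-1$.
\end{prop}

\begin{proof}
Consider a graph $G$ with $r\ge1$ $R$-factors. They receive at least $3r$ arrows.
At most $r$ of these come from $R$-factors, and none does if $r=1$, as there are no
loops. So $\ell(G)\ge4$ if $r\ge2$, and $\ell(G)\ge3$ if $r=1$. On the other hand
$q(G)\le p\le3$. Hence $\ell(G)=q(G)$ forces $G$ to depend on its arguments through
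the skewsymmetrisation of $R(X_{f_1},X_{f_2})X_{f_3}$, which vanishes by the first
Bianchi identity. We may therefore use only graphs with $\ell(G)>q(G)$.

Suppose $c\in F^r$ with $r\ge1$, and let $c_r$ be its part with exactly $r$
$R$-factors. Then $\delta\bar c_r=\sigma_r(\delta c)=0$. By Lemma
\ref{lem:homotopy}, $\overline{Nc_r}$ is a coboundary. In particular it is a
cocycle, so the lemma applies repeatedly, and $\overline{N^ic_r}$ is a coboundary
for every $i\ge1$. For large $J$ we have $\prod_{j=1}^J(1-N/j)\,c_r=0$, so $c_r$ is
a linear combination of these $N^ic_r$. Thus $\bar c_r=\delta\bar b_r$, where $b_r$
has degree $k-1$ and $r$ $R$-factors. By Lemma \ref{lem:normal}, the cocycle
$c-\delta b_r$ lies in $F^{r+1}$. We repeat the argument, and by \eqref{eq:count}
it terminates.
\end{proof}

\begin{rem}
The proposition fails for $p=4$. The Pontryagin form
$\operatorname{tr}(R\wedge R)$, evaluated on four Hamiltonian vector fields, has
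$\ell=q=4$. It is not exact on a symplectic manifold with nonzero real class $p_1$.
\end{rem}

In low degree the remaining flat problem is small. Flat graph cocycles have been
listed by computer in \cite{BKR}; the following direct argument is enough here.

\begin{prop}\label{prop:low}
A universal bivector $c$ of degree $2$ or $3$ with $\delta c=0$ lies in $F^1$. It is
therefore the coboundary of a universal vector field in $F^1$.
\end{prop}

\begin{proof}
We show that $c$ vanishes for the standard connection on $\R^d$. Partial
derivatives commute, so a monomial vanishes if both arrows of a $\La$-factor have
the same target. In degree $2$ this leaves only
$\p_b\La^{ia}\p_a\La^{jb}f_ig_j$, whose skewsymmetrisation is zero.

In degree $3$, four of the six possible arrows between the three $\La$-factors are
present. The two missing ones are opposite, or have the same source, or are
consecutive, or have the same target. Accordingly $c=\sum_{n=1}^4\lambda_nG_n$, with
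\begin{align*}
G_1&=\p_c\La^{ia}\,\p_e\La^{jb}\,\p_{ab}\La^{ce}\,f_ig_j,\\
G_2&=\p_{ab}\La^{ij}\,\p_e\La^{ac}\,\p_c\La^{be}\,f_ig_j,\\
G_3&=\p_{bc}\La^{ia}\,\p_e\La^{jb}\,\p_a\La^{ce}\,(f_ig_j-g_if_j),\\
G_4&=\p_{bc}\La^{ia}\,\p_{ae}\La^{jb}\,\La^{ce}\,f_ig_j .
\end{align*}
On $\R^4$ take
\[
\La=\phi(x_1,x_2)\,\bigl(\p_1+P(x_1)\p_3\bigr)\wedge\bigl(\p_2+Q(x_2)\p_4\bigr),
\]
with $\phi>0$ and $P$ compactly supported. It is Poisson because the two vector
fields commute. The functions $f=x_3-\int P$ and $g=x_4-\int Q$ are Casimirs, so
$\delta c(\cdot,f,g)=0$ says that $c(f,g)$ is a Casimir. It depends only on
$x_1,x_2$, so it is constant.

In the $G_n$, only the values $1,2$ of the indices $a,b,c,e$ contribute. Fix a
point, at which $P=P_0$ and $Q=Q_0$, and freeze $f_i,g_j$ at their values there.
Then $\La^{12}=\phi$, $f_i\La^{i1}=g_j\La^{j2}=0$, and
\[
f_i\La^{i2}=\phi\,(P-P_0),\quad g_j\La^{j1}=-\phi\,(Q-Q_0),\quad
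f_ig_j\La^{ij}=\phi\,(P-P_0)(Q-Q_0).
\]
With $\alpha=2\phi_1P'+\phi P''$ and $\beta=2\phi_2Q'+\phi Q''$, we read off
\begin{align*}
G_1&=-\phi^2\phi_{12}P'Q', & G_2&=-2\phi\,\phi_1\phi_2P'Q',\\
G_3&=-\phi\,(\phi_2Q'\alpha+\phi_1P'\beta), &
G_4&=-\phi\,(\alpha\beta-\phi_1\phi_2P'Q').
\end{align*}
These vanish off the support of $P$, so the constant $c(f,g)$ is zero. The jets of
$\phi,P,Q$ at a point are arbitrary, subject to $\phi>0$. The coefficients of
$\phi^3P''Q''$, $\phi^2\phi_2P''Q'$, $\phi\phi_1\phi_2P'Q'$ and
$\phi^2\phi_{12}P'Q'$ then give in turn
$\lambda_4=\lambda_3=\lambda_2=\lambda_1=0$. Lemma \ref{lem:normal}(ii) and
Proposition \ref{prop:main} finish the proof.
\end{proof}

\section{Equivalence of universal star products at order 3}\label{sec:equiv}

We use the Hochschild--Kostant--Rosenberg theorem in the following form
(\cite{HKR}, \cite[\S4.6.1.1]{K}). In the complex of multidifferential operators
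with constant coefficients on a vector space, vanishing on constants, every
$\p$-cocycle is a multivector plus a coboundary.

\begin{lemma}\label{lem:HKR}
If $C\in F^r$ has degree $k$ and $\p C=0$, then $\Alt C$ is a multivector, and
$C=\Alt C+\p B$ for some $B\in F^r$ of degree $k$.
\end{lemma}

\begin{proof}
At the origin of normal coordinates at $x$, the differential $\p$ acts as it does
on constant coefficient operators on $T_xM$. Those of total order $n$ form the
complex $P_n\otimes_{S_n}(T_xM)^{\otimes n}$. Here $P_n$ is spanned by the ways of
distributing $n$ labelled derivatives among any number of arguments, each of which
receives at least one. It is also the summand of the complex for $\R^n$ in which
each $\p_i$ occurs once. Its cohomology is thus spanned by
$\p_1\wedge\dots\wedge\p_n$.

Representations of $S_n$ are completely reducible, so there is an
$S_n$-equivariant homotopy between the identity of $P_n$ and the projection onto
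this line. It acts on a monomial by redistributing the arrows which end at the
arguments. This creates no loop and leaves the other factors unchanged. So $C$ is
a multivector plus $\p B$ with $B$ as required, and by \eqref{eq:alt} the
multivector is $\Alt C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $*$ be a universal star product. By \eqref{eq:count}, the only monomials
available for $C_1$ are $\pm\{f,g\}$, so $C_1$ is the Poisson bracket.

Let $n=2$ or $3$, and let $D$ be a universal bidifferential operator of degree $n$
with
\begin{equation}\label{eq:D}
\p D=0,\qquad \delta\Alt D=0 .
\end{equation}
By Lemma \ref{lem:HKR} and Proposition \ref{prop:low}, $D=\delta b+\p B$, where $B$
has degree $n$ and $b\in F^1$ is a vector field of degree $n-1$. If $n=2$, then
$b=0$ by \eqref{eq:count}. Since $\exp(\nu^{n-1}b)$ preserves $m$, the universal
equivalence $T=\exp(\nu^{n-1}b)\exp(\nu^nB)$ changes $*$ by $\nu^nD+O(\nu^{n+1})$.
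Universal equivalences form a group, by the Campbell--Hausdorff formula. So it
suffices to check \eqref{eq:D} for $D=\tilde C_n-C_n$, first with $n=2$, and then
with $n=3$ once $C_2=\tilde C_2$. We use the Lie bracket
\[
[f,g]=\tfrac1{2\nu}(f*g-g*f)=\{f,g\}+\nu\Alt C_2(f,g)+\nu^2\Alt C_3(f,g)+\cdots .
\]

For $n=2$, associativity and Lemma \ref{lem:three}(i) give $\p D=0$. The Jacobi
identity gives $\delta\Alt C_2=0$, and $\Alt\tilde C_2=0$.

Now let $n=3$ and $C_2=\tilde C_2$. The map $[h,\cdot]$ is a derivation of $*$. At
order $\nu^2$, this says that $\Alt C_3$ satisfies the same equation as
$\tilde C_3$ in Lemma \ref{lem:three}(ii). So their difference $\Alt D$ is a
bivector. It is $\delta$-closed by the Jacobi identity and Lemma
\ref{lem:three}(iii). Finally, the opposite of $*$, with $\nu$ replaced by $-\nu$, is
associative. It has the same $C_1$ and $C_2$ as $*$, and its third coefficient is
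$-C_3(g,f)$. Hence $C_3(f,g)+C_3(g,f)$ is a Hochschild cocycle. Both the symmetric
and the skewsymmetric part of $D$ are thus $\p$-closed.
\end{proof}

\section{Construction of a universal star product}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take a flat star product and read its derivatives, in any fixed order, as covariant
ones. This gives a series $\mu=m+\nu\La+\sum_{k\ge2}\nu^kC_k$ of universal
operators. Write its associator as
\[
\mu(\mu(f,g),h)-\mu(f,\mu(g,h))=A(f,g,h),\qquad A=\sum_k\nu^kA_k .
\]
Each $A_k$ is universal of degree $k$ and vanishes for flat connections. So
$A_k\in F^1$ by Lemma \ref{lem:normal}, and $A=O(\nu^3)$ by \eqref{eq:count}. This
remains true when elements of $F^1$ of degree $k$ are added to $C_k$.

Two identities hold for any bilinear map $\mu$, by expanding the definitions.
First, $\p_\mu A=0$. Second, adding $C$ to $\mu$ changes $A$ by $-\p_\mu C$ plus a
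term quadratic in $C$.

Suppose that $A=O(\nu^n)$ with $n\ge3$. The first identity gives
\[
\p A_n=0,\qquad \p A_{n+1}+\p_\La A_n=0 .
\]
By Lemma \ref{lem:HKR}, $\Alt A_n$ is a trivector in $F^1$, and by \eqref{eq:alt} it
is $\delta$-closed. Proposition \ref{prop:main} provides a bivector $b\in F^1$ of
degree $n-1$ such that
\[
\Alt A_n=\tfrac23\,\delta b=\Alt\p_\La b .
\]
Add $\nu^{n-1}b$ to $\mu$. Since $\p b=0$ and $2n-2>n$, the associator becomes
$\nu^n(A_n-\p_\La b)+O(\nu^{n+1})$. Its leading coefficient is again $\p$-closed, by
the first identity, and now has zero skewsymmetric part. By Lemma \ref{lem:HKR} it
equals $\p B$, with $B\in F^1$ of degree $n$. After adding $\nu^nB$ to $\mu$, we have
$A=O(\nu^{n+1})$.

Each $C_k$ is modified at most twice in this induction. The limit is an associative
series of universal operators, and it differs from the initial series only by
monomials containing the curvature. Together with Theorem \ref{thm:K}, this proves
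(a).
\end{proof}

Combining (a) and (b), we see that \eqref{eq:star3} is associative modulo $\nu^4$
and extends to a universal star product to all orders.

\end{document}
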